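\documentclass[12pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\cS}{\mathcal S}

\title{The eight-point double-penta ladder to all loops:\\
closed form, alphabet and cluster adjacency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the eight-point double-penta-ladder integrals $\Omega_L(1,4,5,8)$ at every
loop order. He, Li and Yang bootstrapped their symbols through four loops, assuming an
alphabet predicted by a truncated affine $D_4$ cluster algebra. We show that the ladders
obey four commuting second-order differential equations, one for each leaf of the affine
$D_4$ diagram, two of which are new. They lead to a closed formula, at any loop order and
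at finite coupling, as a double sum of products of four Gauss hypergeometric functions.
Without assuming an alphabet, we then prove for all $L\geq2$ that only $25$ rational and
$5$ algebraic letters occur, that the algebraic letters are confined to the second and
third entries of the symbol, and that the extended Steinmann relations and cluster
adjacency hold, once the algebraic letters are counted in those two entries. The $D_4$
alphabet conjectured for the seven-point ladders follows as a limit.
\end{abstract}

\section{Introduction and review}

Cluster algebras organize much of what is known about the singularities of planar
$\mathcal N=4$ super-Yang-Mills theory. For six and seven particles the observed symbol
letters are cluster variables of $G(4,n)$~\cite{GGSVV}, and consecutive letters lie in a
common cluster~\cite{DFG}. For eight particles the cluster algebra is infinite and square
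roots appear. Tropical and polytopal constructions then select finitely many rational and
algebraic letters~\cite{trop}. Most of the support for these statements comes from
calculations at fixed loop order.

Individual Feynman integrals show the same structures~\cite{CHP,Notes}, and they come in
infinite families for which proofs may be within reach. He, Li and Yang~\cite{HLY}
proposed to read off the alphabet of such integrals from a truncated cluster algebra
attached to their kinematics. Their main example is the hexagon with two opposite massive
corners, for which they predicted rational letters $W_1,\dots,W_{38}$ and algebraic letters
$L_1,\dots,L_5$. With this ansatz they found the symbols of the double-penta ladders
$\Omega_L=\Omega_L(1,4,5,8)$ for $L\leq4$; the two-loop function had been obtained
in~\cite{BMHW}. They observed that only $W_1,\dots,W_{25}$ and the $L_i$ occur, that no
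$L_i$ occurs after the third entry, and that adjacency conditions are obeyed. The extended
Steinmann relations were later checked to the same order~\cite{Comments}.

To our knowledge, the all-order results obtained so far concern simpler integrals or
coarser information. The six-point double-penta ladders were resummed in~\cite{CDHMP},
using differential equations from~\cite{DHT}. The penta-box ladders have been resummed and
their $D_3$ alphabet has been proved~\cite{WL,Notes}, while the $D_4$ alphabet of the
seven-point double-penta ladders rests on computations through four loops~\cite{Notes}.
None of these involves the four-mass square root. The position of the algebraic letters of
$\Omega_L$ is partly understood at all loops in two-dimensional kinematics~\cite{2d}.
More recently, Hollering, Mazzucchelli, Parisi and Sturmfels~\cite{HMPS} proved that the
leading-singularity discriminants of rational Landau diagrams factor into cluster
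variables whenever the loop graph is a tree. That theorem holds at any loop order, but it
does not give the full alphabet of an integral or the order of its letters.

In this paper we treat $\Omega_L$ for all $L$ in general kinematics. We use variables
$a,b,y_1,\dots,y_4$ with $ab=y_1y_2y_3y_4$, defined in \eqref{vars}, and write
$\eta_i=y_i-1$ and $y_S=\prod_{i\in S}y_i$. We prove the following.
\begin{itemize}
\item The ladders satisfy four differential equations $H_i\Omega_{L+1}=\Omega_L$, related
by permutations of the $y_i$. Those with $i=3,4$ were known~\cite{HLY}.
\item $\Omega_L$ is given by the explicit sum \eqref{closed}, which can be resummed in the
coupling.
\item For $L\geq2$, $\Omega_L$ is a polylogarithm in $L_1,\dots,L_5$ and the $25$ rational
letters
\begin{equation}\label{alphabet}
a,\qquad y_i,\qquad \eta_i,\qquad a-y_S\quad(S\subseteq\{1,2,3,4\}),
\end{equation}
which are equivalent to $W_1,\dots,W_{25}$. With $F$ the four-mass box, its symbol is
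\begin{equation}\label{pattern}
\cS(\Omega_L)=\sum_{i=1}^5\cS(F)\otimes L_i\otimes\omega_{i,L}+\omega_{0,L},
\end{equation}
where the words $\omega_{i,L}$ contain only the letters \eqref{alphabet}.
\item Of the $300$ pairs of cluster variables in this alphabet, the $172$ pairs in
\eqref{forbidden} are never adjacent, with a qualification in entries two and three that
we explain there. Each of the other pairs lies in a common cluster.
\end{itemize}
The rational alphabet cannot be reduced, since \cite{HLY} finds these $25$ letters at
three loops. The reason it does not grow is that a new singularity must be characteristic
for all four equations at once, which forces it to have the form
$a=\mathrm{const}\cdot y_S$.

After a short review, sec.~\ref{sec:2} derives the differential equations and solves them.
Sec.~\ref{sec:3} establishes the alphabet, the pattern \eqref{pattern} and adjacency, in
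that order.

\subsection{Review of the ladder recursion and iterated integrals}\label{sec:review}

The ladders depend on the dual points $x_k\sim(k{-}1\,k)$ with $k=1,2,4,5,6,8$. In terms
of momentum twistors we define
\begin{equation}\label{vars}
\begin{gathered}
y_1=\frac{\br{1456}\br{3458}}{\br{1345}\br{4568}},\qquad
y_2=\frac{\br{1258}\br{1478}}{\br{1248}\br{1578}},\qquad
y_3=\frac{\br{4578}\br{1568}}{\br{4568}\br{1578}},\\
y_4=\frac{\br{1348}\br{1245}}{\br{1248}\br{1345}},\qquad
a=-\frac{\br{1456}\br{1258}\br{4578}\br{1348}}{\br{1248}\br{1345}\br{4568}\br{1578}},
\qquad b=\frac{y_1y_2y_3y_4}{a}.
\end{gathered}
\end{equation}
Positive kinematics has $y_i>1$ and $a,b<0$. The $z$-variables of~\cite{HLY} are
\begin{equation}
(z_1,z_2,z_3,z_4,z_5)=\frac{1}{y_3y_4}\,(a,\,b,\,y_4,\,y_3,\,y_1),\qquad \rho_i:=1-z_i .
\end{equation}
The first ladder is the chiral hexagon
\begin{equation}\label{hexagon}
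\Omega_1=\int\frac{d^4\ell\;\br{\ell M}\br{\ell M'}}
{\br{\ell18}\br{\ell12}\br{\ell34}\br{\ell45}\br{\ell56}\br{\ell78}},
\end{equation}
with $M=(812)\cap(345)$ and $M'=(456)\cap(781)$. The higher ones are generated by the
Wilson-loop $d\log$ recursion of~\cite{WL,HLY}. In our variables it reads
\begin{equation}\label{rec}
\Omega_{L+\frac12}=\int_\infty^b\Omega_L\,d\log\eta_4\quad(a\text{ fixed}),\qquad
\Omega_{L+1}=-\int_\infty^a\Omega_{L+\frac12}\,d\log a\quad(b\text{ fixed}),
\end{equation}
where $y_1,y_2,y_3$ are held fixed and both contours lie on the negative axis.
Equivalently,
\begin{equation}\label{K}
\Omega_{L+1}=\mathcal K\,\Omega_L:=\int_0^1\!\!\int_0^1\frac{ds\,dt}{st\,(stz_4-1)}\,
\Omega_L(sz_1,tz_2,z_3,stz_4,stz_5).
\end{equation}
This recursion is the only property of the multi-loop integrals that we take as input.

The four-mass box $(x_2,x_4,x_6,x_8)$ has cross-ratios
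\begin{equation}
u=\frac{\eta_3\eta_4}{A},\qquad v=\frac{\eta_1\eta_2}{A},\qquad
A=y_1y_2+y_3y_4-a-b=y_3y_4\rho_1\rho_2 .
\end{equation}
Let $\lambda=(1-u-v)^2-4uv$ and $\alpha_\pm=\frac12(1+u-v\pm\sqrt\lambda)$. The scalar box
is $\Phi(u,v)/(x_{26}^2x_{48}^2)$, and $F=\frac12\sqrt\lambda\,\Phi$ obeys
\begin{equation}\label{dF}
dF=-\tfrac12\left(\log v\,d\log L_1+\log u\,d\log L_2\right),\qquad
L_1=\frac{\alpha_+}{\alpha_-},\quad L_2=\frac{1-\alpha_-}{1-\alpha_+}.
\end{equation}
Near $v=0$, $\Phi$ is linear in $\log v$ with analytic coefficients, and its leading term
is $[\log u\log v+2\Li(1-u)]/(1-u)$.

We call $I$ a \emph{polylogarithm} in independent letters $\ell_\alpha$ if it is a complex
constant, or if $dI=\sum I^\alpha d\log\ell_\alpha$ with polylogarithms $I^\alpha$ of lower
weight. Given a base point $x_*$, its \emph{word} is
$[I]=I(x_*)+\sum[I^\alpha]\otimes\ell_\alpha$. This identifies polylogarithms with
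integrable words, and the longest part of $[I]$ is the symbol $\cS(I)$.

A linear functional $\nu$ on the letters acts on words by
$(\ell_1\otimes\ell_2\otimes\cdots)\nu=\nu(\ell_1)\,\ell_2\otimes\cdots$. Repeated action
on $[I]$ generates the space $V_I$ of \emph{tails}. The relation $\nu\nu'=0$ on $V_I$ says
that contracting any two consecutive entries with $\nu$ and $\nu'$ gives zero. For a
divisor $D$ with local equation $\tau$, let $\hat D$ be the order of vanishing along $D$.
We use three standard consequences of Chen's theory~\cite{Chen,Brown}.
\begin{itemize}
\item[(a)] \emph{Monodromy.} The branches of $I$ span the functions with words in $V_I$.
Near $D$ they are polynomials in $\log\tau$ with holomorphic coefficients, and the
monodromy is conjugate to $e^{2\pi i\hat D}$. This holds simultaneously for two divisors
that cross normally. Thus $\hat D=0$ exactly when no branch has monodromy around $D$. At a
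normal crossing $\hat D$ and $\hat D'$ commute, and $\hat D\hat D'=0$ exactly when no
branch has a double discontinuity. If three divisors meet pairwise transversally along one
locus of codimension two, each of their operators commutes with the sum of the three.
\item[(b)] \emph{Specialization.} Replacing each letter by its leading term
$\tau^n\bar\ell$ at $D$ maps integrable words to integrable words. The asymptotic form of
$I$ is a polylogarithm in $\tau$ and the $\bar\ell$, whose top-weight part has the
specialized symbol. By integrability, the coefficient of a specialized word is unchanged
when $\tau$ is moved to another position. So if $\hat D$ vanishes on all first entries, or
on all last entries, then $\tau$ drops out of the specialization.
\item[(c)] \emph{Fibrations.} Consider a fibration with fibre $\mathbb P^1$. If the last
entries of an integrable word are functions on the base, then so are all its entries.
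Indeed, the function is constant on the fibres, and by (a) no entry has a zero or pole
there.
\end{itemize}

\section{Four differential equations and the all-loop formula}\label{sec:2}

\subsection{Sixteen star-shaped seeds of affine $D_4$}\label{sec:seeds}

In terms of the face variables $f_1,\dots,f_5$ of~\cite{HLY}, we have $a=-f_3y_3y_4$ and
\[
\eta_1=f_1(1+f_3),\quad \eta_2=f_4(1+f_3),\quad
\eta_3=\frac{1+f_3}{f_2f_3},\quad \eta_4=\frac{1+f_3}{f_3f_5}.
\]
The ten letters $a,y_i,\eta_i,a-y_3y_4$ are therefore equivalent to
$W_1,\dots,W_5$, $W_8$, $W_{12}$, $W_{13}$, $W_{15}$, $W_{17}$. Up to a monomial in
these, each remaining $a-y_S$ equals one $W_k$:
\begin{center}\small
\begin{tabular}{c|ccccccccccccccc}
$S$&$\emptyset$&1&2&3&4&12&13&14&23&24&123&124&134&234&1234\\ \hline
$k$&20&22&24&10&7&25&16&11&18&14&23&21&6&9&19
\end{tabular}
\end{center}
The alphabet \eqref{alphabet} is invariant under permutations of the $y_i$. It is also
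invariant under $a\leftrightarrow b$, because $b-y_S\propto a-y_{S^c}$.

These letters have a simple origin in the cluster algebra. The initial quiver has arrows
$3\to\{1,4\}\to\{2,5\}\to3$. Mutation at node $3$ turns it into a star, with
$\mathcal X$-coordinate $-y_3y_4/a$ at the centre and $\eta_1,\eta_2,1/\eta_3,1/\eta_4$ at
the leaves. Mutation at leaf $i$ inverts $\eta_i$ and multiplies the central coordinate by
$y_i^{\pm1}$. We obtain sixteen star-shaped seeds $\Sigma_S$ with central coordinate
$-y_S/a$, and \eqref{alphabet} is generated by the $\mathcal X$ and $1+\mathcal X$ of
these seeds.

The cluster variables of $\Sigma_S$ are $c=\br{1458}$ at the centre, $p_i$ for
$i\notin S$, and $q_i$ for $i\in S$, where
\[
p_i=\br{1456},\br{1258},\br{4578},\br{1348},\qquad
q_i=\br{3458},\br{1478},\br{1568},\br{1245}.
\]
Let $\xi_S$ be the variable obtained by mutating the centre of $\Sigma_S$; for example,
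$\xi_{34}=\br{1256}$ and $\xi_{12}=\br{3478}$. Up to frozen variables, the exchange
relations give
\begin{equation}\label{Acoords}
a\sim p_1p_2p_3p_4,\qquad y_i\sim p_iq_i,\qquad \eta_i\sim c,\qquad
a-y_S\sim c\,\xi_S\prod_{i\in S}p_i .
\end{equation}

Each leaf also defines a differential operator. Eliminate $y_i$, and use $a$, $b$ and the
other three $y_j$ as coordinates. In these coordinates set
\begin{equation}\label{H}
\partial_i=a\partial_a,\qquad \bar\partial_i=b\partial_b,\qquad
H_i=\frac{1-y_i}{y_i}\,\partial_i\bar\partial_i
=\Big(\prod_{j\neq i}y_j-ab\Big)\partial_a\partial_b .
\end{equation}
Thus $\partial_i$ rescales $(a,y_i)$ and $\bar\partial_i$ rescales $(b,y_i)$. The four
$H_i$ commute.

\subsection{Warm-up: the one-loop hexagon}\label{sec:oneloop}

The hexagon is a known integral~\cite{WL}, but we need to know how all four $H_i$ act on
it. We will show that $\Omega_1=h+R$, where
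\begin{align}
h&=\tfrac12(1-u-v)\Phi-\tfrac12\log u\log v,\label{hR}\\
R&=\log\rho_1\log\rho_2+\sum_{i=1,2}\Li\Big(1-\frac1{\rho_i}\Big)
+\sum_{j=3,4}\Li(1-\rho_j)-\sum_{i=1,2}\sum_{j=3,4}\Li\Big(1-\frac{\rho_j}{\rho_i}\Big),
\nonumber
\end{align}
and that $H_i\Omega_1$ does not depend on $i$.

Write $\theta_u=u\partial_u$, $\theta_v=v\partial_v$ and $\theta=\theta_u+\theta_v$. From
\eqref{dF},
\[
\lambda\,\partial_u\Phi=(1-u+v)\Phi+2\log u+\frac{1-u-v}{u}\log v ,
\]
and likewise with $u\leftrightarrow v$. Inserting this into \eqref{hR} gives
$\partial_uh=\theta_v\Phi$ and $\partial_vh=\theta_u\Phi$. With $T=\theta_u\theta_v\Phi$,
it follows that $u\partial_u^2h=v\partial_v^2h=T$. Applying $\theta_u\theta_v$ to
\eqref{hR} gives $2\theta_u\theta_vh=(1-u-v)T-\theta h-1$. Hence $\theta^2h=T-1$, and
\begin{equation}\label{appell}
(u\partial_u^2-\theta^2)h=(v\partial_v^2-\theta^2)h=1 .
\end{equation}

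Next, $\partial_4\bar\partial_4\log A=0$, $\partial_4A\,\bar\partial_4A=y_3y_4A$, and
$(\partial_4+\bar\partial_4)A=A+y_3y_4-y_1y_2$. Acting on monomials $u^mv^n$, one finds
that on functions of $u,v$
\[
-H_4=\mathcal D+\frac{\eta_3}{A}(u\partial_u^2-\theta^2),\qquad
\mathcal D=\frac{y_1y_2-1}{A}\,\theta_u\theta+\frac{y_3y_4-1}{A}\,\theta_v\theta
-\theta_u\theta_v .
\]
The other $H_i$ follow from permutations that preserve the pairing $(12)(34)$, and these
leave $\mathcal D$ unchanged. If $i'$ is the partner of $i$ in the pairing,
\eqref{appell} gives $-H_ih=\mathcal Dh+\eta_{i'}/A$.

On $R$, the operator $H_1$ sees only $\log\rho_1\log\rho_2$, while $H_4$ also sees the
three dilogarithms that contain $\rho_4$:
\[
-H_1R=\frac{\eta_1}{y_1}\frac{z_1z_2}{\rho_1\rho_2}=\frac{y_1y_2-y_2}{A},\qquad
-H_4R=\frac{\rho_4z_1z_2}{\rho_1\rho_2}+z_4-\frac{z_4}{\rho_1}-\frac{z_4}{\rho_2}
=\frac{y_1y_2-y_3}{A}.
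\]
So $-H_iR=(y_1y_2-y_{i'})/A$. The dependence on $i$ cancels in the sum:
\begin{equation}\label{tree}
-H_i(h+R)=\mathcal Dh+\frac{y_1y_2-1}{A},\qquad i=1,2,3,4 .
\end{equation}

Under the scaling in \eqref{K} we have $v\propto st$, and
$h=\Li(1-u)+O(v\log v)$. At $s=0$ we have $\rho_1=\rho_4=1$ and $u=\rho_3/\rho_2$, so
$h+R=0$. The same holds at $t=0$. Near these two edges $h+R$ therefore has the form
\begin{equation}\label{edge}
st\,\big(\text{analytic}+\text{analytic}\times\log st\big).
\end{equation}
This form is preserved by the $H_i$ and by both integrations in \eqref{rec}. On such
functions $\mathcal K$ is the two-sided inverse of $H_4$.

It remains to identify $h+R$ with \eqref{hexagon}. Scale the twistors so that
$c=p_3=q_3=p_4=q_4=1$. Then $x_{26}^2=\rho_1$, $x_{48}^2=\rho_2$, $x_{68}^2=\rho_3$ and
$x_{24}^2=\rho_4$. Combine $\br{\ell12}$ with $\br{\ell18}$, and $\br{\ell34}$ with
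$\br{\ell45}$, using Feynman parameters $s$ and $t$. This amounts to
$Z_2\to sZ_2+(1-s)Z_8$ and $Z_3\to tZ_3-(1-t)Z_5$, which induces the scaling in \eqref{K}
and sends $M\to stM$. Hence $\Omega_1=\mathcal K(-\rho_4J)$, where
\[
J=\int\frac{d^4\ell\;\br{\ell M}\br{\ell M'}}
{\br{\ell12}^2\br{\ell34}^2\br{\ell56}\br{\ell78}}
=\int d^3\alpha\;\alpha_2\alpha_4\left[\frac{6\br{XM}\br{XM'}}{Q^4}
-\frac{2\br{MM'}}{Q^3}\right].
\]
Here $X=\sum_{k=2,4,6,8}\alpha_k\,(k{-}1\,k)$ and $Q=\frac12\br{XX}$, and the measure is
normalized so that the scalar box is $\int d^3\alpha/Q^2$. The contractions are
$\br{MM'}=\br{1278}\br{3456}$ and
\begin{align*}
\br{XM}&=-\alpha_6\br{1258}\br{3456}-\alpha_8\br{1278}\br{3458},\\
\br{XM'}&=-\alpha_2\br{1456}\br{1278}-\alpha_4\br{3456}\br{1478}.
\end{align*}
Each term of $J$ is thus a derivative of the scalar box with respect to the $x_{ij}^2$,
and
\[
\rho_4J=\left[v\Big(\frac{z_1}{\rho_1}+\frac{z_2}{\rho_2}\Big)(1+\theta)+v
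+\frac{y_1\eta_2+y_2\eta_1}{A}\,\theta_v\right]\theta_u\Phi .
\]
Put $T'=\theta\theta_vh=v(1+\theta)\theta_u\Phi$. Since
$z_1/\rho_1+z_2/\rho_2=(y_3y_4-y_1y_2)/A-1$, this becomes
\[
\rho_4J=\frac{y_1y_2-1}{A}(T-T')+\frac{y_3y_4-1}{A}\,T'-(T'-vT-\theta_vh).
\]
But $T-T'=\theta_u\theta h+1$ and $T'-vT-\theta_vh=\theta_u\theta_vh$, so this is the right
side of \eqref{tree}. We conclude that $\Omega_1=\mathcal KH_4(h+R)=h+R$.

\subsection{Separation of variables and finite coupling}

For $i\leq3$ the operator $H_i$ commutes with $\mathcal K$. Indeed, $\mathcal K$ does not
move $y_i$, its kernel depends only on $y_4$, and \eqref{edge} allows differentiation
under the integral. By \eqref{tree},
$H_i\Omega_{L+1}=\mathcal K^LH_i\Omega_1=\mathcal K^LH_4\Omega_1$. Therefore
\begin{equation}\label{DE}
\boxed{\;H_i\,\Omega_{L+1}=\Omega_L,\qquad i=1,2,3,4,\quad L\geq1.\;}
\end{equation}
Since $\Omega_{L+1/2}=-\partial_4\Omega_{L+1}$, the equations with $i\leq3$ also hold for
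half-integer $L$, with $\Omega_{1/2}:=-\partial_4\Omega_1$.

Two operators of this type govern the six-point ladders, and~\cite{CDHMP} diagonalized
them by hypergeometric functions. We apply that idea to all four. For $k\in\mathbb Z$ let
$\zeta_k=z_1^k$ if $k\geq0$ and $\zeta_k=z_2^{-k}$ if $k\leq0$. With $m=n+|k|$, define
\begin{align*}
\psi_n(z)&=z^n\,{}_2F_1(n,m;m+n+1;z),\\
\phi_n(y)&=\frac{\Gamma(m)\Gamma(m+1)}{|k|!\,\Gamma(m+n)}\;{}_2F_1(-n,m;|k|+1;y).
\end{align*}
We claim that for all $L\geq1$
\begin{equation}\label{closed}
\boxed{\;\Omega_L=\sum_{k\in\mathbb Z}\zeta_k\sum_{n=1}^\infty\frac{d}{dn}
\left[\frac{\phi_n(y_1)\,\phi_n(y_2)\,\psi_n(z_3)\,\psi_n(z_4)}{(m+n)\,(-mn)^{L-1}}\right],\;}
\end{equation}
where the derivative, also denoted by a dot, is taken at fixed $k$.

Let us first explain how to read this formula. Pfaff's transformation gives
\[
{}_2F_1(-n,m;|k|+1;y)=(1-y)^n\,{}_2F_1\Big(-n,1-n;|k|+1;\frac{y}{y-1}\Big).
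\]
At positive integer $n$, both $\phi_n$ and $\dot\phi_n-\phi_n\log(1-y)$ are therefore
polynomials. The only logarithm in \eqref{closed} is $\log C$ with
$C=z_3z_4\eta_1\eta_2$, and we take it real for $C>0$. By Gauss's summation theorem, our
normalization gives $\phi_n\sim(-y)^n$ as $y\to-\infty$, identically in $n$. Apart from
$\zeta_k(z_3z_4)^n$, all factors grow at most exponentially with $m$. The sum thus
converges for small $z_1,\dots,z_4$ at fixed $y_1,y_2$, and determines $\Omega_L$
elsewhere by continuation.

To prove \eqref{closed}, note from \eqref{hR} that $\Omega_1$ is a power series in
$z_1,\dots,z_4,C$, plus $\log C$ times another such series. We may take $y_1,y_2<1$ in
this expansion. Eliminating $z_1z_2=y_1y_2z_3z_4$ gives $\Omega_1=\sum_k\zeta_k\chi_k$.
Each $\chi_k$ is a series in $z_3,z_4$ whose coefficients are polynomial in $y_1,y_2$ and
linear in $\log C$. It is divisible by $z_3z_4$, by \eqref{edge} and the symmetry
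$z_3\leftrightarrow z_4$. On $\chi_k$ the operators act as
\[
H_{1,2}=\frac{1-y}{y}\,y\partial_y(y\partial_y+|k|),\qquad
H_{3,4}=(z-1)\,z\partial_z(z\partial_z+|k|),
\]
each in its own variable. Both $\phi_n$ and $\psi_n$ are eigenfunctions with eigenvalue
$E_n=-mn$. By the indicial equations, $\phi_n$ is the only one regular at $y=0$, and
$\psi_n$ is the only one vanishing at $z=0$, up to scale.

We can expand uniquely
$\chi_k=\sum_{n\geq1}[\gamma_n\dot\psi_n(z_4)+\gamma_n'\psi_n(z_4)]$, because this basis is
triangular with respect to powers of $z_4$. The equations $H_i\chi_k=H_4\chi_k$ give
$H_i\gamma_n=E_n\gamma_n$ and $H_i\gamma_n'=E_n\gamma_n'+\dot E_n\gamma_n$ for $i\leq3$.
Hence
\[
\chi_k=\sum_{n\geq1}\Big(\mu_n\frac{d}{dn}+\mu_n'\Big)
\phi_n(y_1)\phi_n(y_2)\psi_n(z_3)\psi_n(z_4)
\]
with constants $\mu_n,\mu_n'$.

To find them, take the coefficient of $(z_3z_4)^n$ and keep the terms that grow like
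$(y_1y_2)^n$ as $y_1,y_2\to-\infty$. On the right this leaves
$(z_1z_2)^n(\mu_n\log z_1z_2+\mu_n')$. On the left it sets $z_3=z_4=0$ and $C=z_1z_2$ in
the original series. In that limit $u=1/(\rho_1\rho_2)$, $v=z_1z_2u$, and the dilogarithm
formula for the box reads
\[
\tfrac12(1-u-v)\Phi=\frac{z_1+z_2}{2}\sum_{j\geq1}\frac{z_1^j-z_2^j}{z_1-z_2}
\Big(\frac{\log z_1z_2}{j}-\frac{2}{j^2}\Big).
\]
The rest of $\Omega_1$ then has no term with positive powers of both $z_1$ and $z_2$. Thus
$\mu_n=1/(m+n)$ and $\mu_n'=-2/(m+n)^2$, which is \eqref{closed} for $L=1$. Each
application of $\mathcal K=H_4^{-1}$ inserts $1/E_n$ under the derivative, and this
completes the proof.

The sum over loops is now geometric. For $|g^2|<1$, the series
$\sum_{L\geq1}g^{2L}\Omega_L$ is given by \eqref{closed} with
\begin{equation}
\frac{1}{(-mn)^{L-1}}\;\longrightarrow\;\frac{g^2\,mn}{mn+g^2}.
\end{equation}
In the kinematic domain above, it continues to a meromorphic function of $g^2$ whose only
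singularities are poles of order at most two at the negative integers.

\section{The symbol of the double-penta ladders to all loops}\label{sec:3}

\subsection{Algebraic letters and integration on a conic}\label{sec:conic}

Let $N=y_1+y_2+y_3+y_4-2-a-b=A(1-u-v)$ and $\Delta=A\sqrt\lambda$. Then
$w_\pm=\frac12(N\pm\Delta)$ are the roots of
\begin{equation}\label{conic}
w^2-Nw+\eta_1\eta_2\eta_3\eta_4=0 .
\end{equation}
We regard $(b,y_1,y_2,y_3)$ as the \emph{base} and $a$ as the coordinate on the fibre.
Everything below also holds with $a\leftrightarrow b$. We write $Y=y_1y_2y_3$,
$P=\eta_1\eta_2\eta_3$ and $b_k=b-y_iy_j$, where $\{i,j,k\}=\{1,2,3\}$. Up to base
letters, the rational letters are the $a-e$ with
\[
e\in\mathcal E=\{0,\;Y/b\}\cup\{y_S:\ S\subseteq\{1,2,3\}\}.
\]

Since $y_4=ab/Y$, equation \eqref{conic} is linear in $a$. So $w$ is a rational coordinate
on the double cover of the fibre. Over $a=\infty$ lie $w=\infty$, where the contour starts,
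and $w=r_\infty=Pb/(b-Y)$. Four points of $\mathcal E$, which we call \emph{split}, also
have simple preimages:
\begin{equation}\label{split}
\begin{gathered}
a-e_k=\frac{Y}{b-Y}\,\frac{(w-r_k)(w-r_k')}{w-r_\infty},\qquad k=0,1,2,3,\\[2pt]
\begin{aligned}
e_0&=Y/b,& r_0&=0,& r_0'&=y_1+y_2+y_3-1-b-Y/b,\\
e_k&=y_iy_j,\quad& r_k&=-\eta_i\eta_j,\quad& r_k'&=-\eta_k(b-y_k)/y_k .
\end{aligned}
\end{gathered}
\end{equation}
Most differences of these nine finite points factorize:
\begin{equation}\label{diffs}
\begin{aligned}
r_k-r_i&=\eta_j(y_k-y_i),&
r_k'-r_i'&=\frac{(y_i-y_k)b_j}{y_iy_k},&
r_i-r_k'&=\frac{\eta_kb_i}{y_k},\\
r_k-r_0'&=\frac{(b-y_k)b_k}{b},&
r_k'-r_0'&=\frac{b_ib_j}{by_k},&
r_\infty-r_0'&=\frac{b_1b_2b_3}{b(b-Y)},\\
r_\infty-r_k&=\frac{\eta_i\eta_jy_kb_k}{b-Y},\quad&
r_\infty-r_k'&=\frac{\eta_kb_ib_j}{y_k(b-Y)}.\quad
\end{aligned}
\end{equation}
Let $\mathcal B$ consist of the $15$ base letters $b,y_k,\eta_k,b-y_S$ of our alphabet,
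together with the \emph{spurious} letters
\begin{equation}\label{spurious}
y_i-y_j,\qquad y_iy_j-1,\qquad y_iy_j-y_k,\qquad Y-1,\qquad r_0',\qquad r_k-r_k' .
\end{equation}
Every difference of two of the nine points, or of two points of $\mathcal E$, is then a
monomial in $\mathcal B$.

Define $K(r)=(w_+-r)/(w_--r)$, $K_k=K(r_k)$ and $K_\infty=K(r_\infty)$. By \eqref{split},
$K(r_k')=K_\infty/K_k$. An \emph{algebraic letter} will mean a multiplicative combination
of $K_0,\dots,K_3,K_\infty$. Eliminating $a+b$ with \eqref{conic} gives
\[
\big[(a-y_4)w+y_4P\big]\big[(b-y_4)w+y_4P\big]=y_4(w-r_1)(w-r_2)(w-r_3).
\]
The first bracket is proportional to $w-r_\infty$. So the image of $K_\infty$ under
$a\leftrightarrow b$ is $K_1K_2K_3/K_\infty$, and both fibrations have the same algebraic
letters. Using $\alpha_\pm=(w_\pm+\eta_3\eta_4)/A$, the basis of~\cite{HLY} becomes
\begin{equation}
L_1=\frac{K_0}{K_3},\quad L_2=K_3,\quad L_3=\frac{K_1K_2K_3}{K_0K_\infty},\quad
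L_4=\frac{K_\infty}{K_0},\quad L_5=\frac{K_1}{K_3}.
\end{equation}
The exchange $a\leftrightarrow b$ swaps $L_3$ and $L_4$. We also have
$L_3^{-1}=K(-\eta_4(b-y_4)/y_4)$, so $L_3=1$ at $a=y_4=0$.

The products $(w_+-r)(w_--r)$ for $r=r_0,r_k,r_\infty$ are, respectively,
\begin{equation}\label{norms}
P\eta_4,\qquad \frac{\eta_i\eta_j(a-y_iy_j)b_k}{y_iy_j},\qquad
\frac{Pb_1b_2b_3}{(b-Y)^2}.
\end{equation}
The quantities $w_\pm-r_k$ and $(b-Y)(w_\pm-r_\infty)$ are finite whenever $a,b,y_i$ are.
Hence, for $ab\neq0$, algebraic letters have zeros and poles only along $y_i=1$ and along
$a=y_S$ with $|S|=2$. They have none along $a=y_i=0$, nor by symmetry along $b=y_i=0$.

Call a polylogarithm $I$ \emph{admissible} if
\begin{equation}\label{admissible}
[I]=[F]\otimes G_I+(\text{words in the letters }a-e\text{ and }\mathcal B),
\end{equation}
where each word of $G_I$ is one algebraic letter followed by letters $a-e$ or
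$\mathcal B$. The word $G_I$ is a tail of $[I]$, so it is integrable. Recursively, $I$ is
admissible when
\begin{equation}\label{dI}
dI=F\,d\log K+\sum_{e\in\mathcal E}I^e\,d\log(a-e)+\sum_{\beta\in\mathcal B}I^\beta\,d\log\beta
\end{equation}
with $K$ algebraic (possibly constant) and $I^e,I^\beta$ admissible. In the following
statement, divergent powers of $\log a$ at the lower endpoint are dropped.

\medskip\noindent\textbf{Integration rule.}
\emph{For every algebraic letter $K$, $\int_\infty^aF\,d\log K$ is admissible. If $I$ is
admissible, so is $\int_\infty^aI\,d\log(a-e)$, provided that $e$ is split or that $G_I$
specializes to zero at $a=e$.}
\medskip

The proof extends the symbol integration algorithm of~\cite{CH}. Let $\kappa$ be a $d\log$
form, and let $\equiv$ denote equality modulo two-forms with no component along the fibre.
If $dI\wedge\kappa\equiv\sum_\beta d\log\beta\wedge\sigma_\beta$, differentiation under the
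integral gives
\begin{equation}\label{algorithm}
d\int_\infty^aI\kappa=I\kappa-(I\kappa)\big|_\infty
+\sum_\beta\Big(\int_\infty^a\sigma_\beta\Big)\,d\log\beta .
\end{equation}
The boundary term is admissible by (b), since the leading coefficients of all letters at
$w=\infty$ are monomials in $\mathcal B$. We argue by induction on the weight, so we must
show that each $\sigma_\beta$ is again covered by the rule.

Take $\kappa=d\log(a-e)$ and consider first the rational terms of \eqref{dI}. The identity
\[
d\log(a-e')\wedge d\log(a-e)=d\log(e-e')\wedge d\log\frac{a-e}{a-e'}
\]
shows that they contribute
\[
\sigma_\beta=I_\beta\,d\log(a-e)-\sum_{e'\neq e}n_{\beta e'}I^{e'}d\log(a-e'),\qquad
I_\beta=I^\beta+\sum_{e'\neq e}n_{\beta e'}I^{e'},
\]
where $n_{\beta e'}$ is the exponent of $\beta$ in $e-e'$. Suppose $e'$ is not split. The
first entries of $G_I$ then have order zero at $a=e'$, so by (b) the letter $a-e'$ drops
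out of the specialization of $G_I$. In particular $G_{I^{e'}}$ specializes to zero there.
Suppose $e$ is not split. By hypothesis the specialization of $G_I$ at $a=e$ vanishes.
Sorting it by last entries, we see that $K$ is constant on $a=e$ and that each
$G_{I_\beta}$ specializes to zero. So all these terms satisfy the hypothesis at lower
weight. This already settles the case $G_I=0$.

For the term $F\,d\log K$, let $K'$ be any rational function of $w$. A logarithmic form on
$\mathbb P^1$ is determined by its residues at finite points, so
\begin{equation}\label{tame}
d\log K\wedge d\log K'\equiv\sum_r d\log\delta_r\wedge d\log(w-r),\qquad
\delta_r=\frac{K^{\operatorname{ord}_rK'}}{K'^{\,\operatorname{ord}_rK}}\bigg|_{w=r}.
\end{equation}
Take $K'=a-e$. If $e$ is not split, the two points over $e$ do not contribute, because $K$
is constant there. Only the nine points of \eqref{split} remain, and their $\delta_r$ are
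monomials in $\mathcal B$. The left side of \eqref{tame} is odd under
$w_+\leftrightarrow w_-$, so we may replace $d\log(w-r)$ by $\frac12d\log K(r)$. We are
left with integrals $\int F\,d\log K(r)$.

For these we use \eqref{algorithm} once more, with $I=F$. By \eqref{dF} we need
\eqref{tame} for two algebraic letters. That two-form is even, so $d\log(w-r)$ may be
replaced by $\frac12d\log[(w_+-r)(w_--r)]$. Along the fibre this is either
$\frac12d\log(a-e_k)$ or zero. The remaining integrands are $\log u$ or $\log v$ times
$d\log(a-e_k)$, which have $G_I=0$. This proves the rule.

\subsection{The alphabet and the pattern for algebraic letters}\label{sec:alphabet}

We prove by induction on $L=\frac32,2,\frac52,\dots$ that \emph{$\Omega_L$ is admissible
and contains no spurious letter}. This property is the same for the two fibrations, and it
implies \eqref{alphabet} and \eqref{pattern}. Each step has two parts: the integration
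rule applies, and then the spurious letters cancel.

For the first integration, \eqref{hR} reads
\[
\Omega_1=\frac N\Delta\,F+R',\qquad R'=R-\tfrac12\log u\log v,
\]
where $R'$ is a polylogarithm in the letters \eqref{alphabet}. Along the $b$-fibre,
$(N/\Delta)\,d\log\eta_4=d\log L_3$. Indeed, both sides have only simple poles, over
$y_4=1$ and $b=\infty$, with equal residues. So $\Omega_{3/2}$ is admissible. All later
integrations in $b$ have the kernel $d\log\eta_4$, whose pole is split.

The integrations in $a$ have the kernel $d\log a$, and $e=0$ is not split. We must
therefore check that $G_I$ specializes to zero at $a=0$ for $I=\Omega_{L+1/2}$. By
\eqref{algorithm}, its last entries are $\eta_4$, $L_3$ and functions of $a,y_1,y_2,y_3$.
At $a=0$ the first two become constants, and $a$ drops out by (b). The divisor $a=0$ is
fibred over $(y_1,y_2,y_3)$ by the irreducible conics
$w^2-(y_1+y_2+y_3-2-b)w-P=0$. By (c), all entries of the specialized word depend only on
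$y_1,y_2,y_3$. Its first entries are then both even and odd under
$w_+\leftrightarrow w_-$, so the word vanishes.

Now let $I$ be the function produced by an integration, say in $a$, and let $\beta$ be a
spurious letter. We first show that for some $i\leq3$ both $\partial_i$ and
$\bar\partial_i$ are transverse to $\beta=0$. Otherwise this irreducible hypersurface in
the base would be invariant, for each $i$, under rescaling either $y_i$ or $(b,y_i)$. It
would then be an orbit $b=\mathrm{const}\cdot y_S$ of a three-dimensional torus. No letter
in \eqref{spurious} has this form.

For this $i$, every branch of $\partial_i\bar\partial_iI$ is holomorphic at generic points
of $\beta=0$. This follows from \eqref{DE} and the induction hypothesis, or from the
explicit form of $\Omega_1$ in the first two steps. Suppose that $\beta$ occurs in $[I]$.
By (a), after taking discontinuities we find a combination of branches of the form
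$I_1\log\beta+I_0$, with $I_0,I_1$ holomorphic and $I_1\neq0$. Write $I_1=\beta^jU$ with
$U\neq0$ on $\beta=0$. The leading singular term of its image under
$\partial_i\bar\partial_i$ is
\[
U\,(\partial_i\beta)(\bar\partial_i\beta)\times
\begin{cases}-\beta^{-2},&j=0,\\ \beta^{-1},&j=1,\\
j(j-1)\beta^{j-2}\log\beta,&j\geq2.\end{cases}
\]
This is not holomorphic, a contradiction. So no spurious letter occurs, and the induction
is complete.

As a check, we compare with the algebraic part of $\cS(\Omega_2)$ printed in~\cite{HLY}.
It has the form $\cS(F)\otimes\sum_jM_j\otimes z_j$, with $M_2M_4M_5=L_3$ and
$M_1M_5=L_1L_4/L_5$. The first product is the third entry of
$-\partial_4\Omega_2=\Omega_{3/2}$, in agreement with what we found above. The second is
the third entry of $\partial_1\Omega_2$. It equals $K(r_1')$, which is the image of
$L_3^{-1}$ under $y_1\leftrightarrow y_4$. This reproduces the coefficient of $F$ in the
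new equation $H_1\Omega_2=\Omega_1$.

The seven-point ladder $\Omega_L(1,4,5,7)$ is the limit $y_3\to1$~\cite{HLY}, so its
alphabet follows from (b). In this limit $w_+-r_3\to A$, and $w_+-r\to N$ for
$r=r_0,r_1,r_2,r_\infty$. By \eqref{norms} all algebraic letters become rational, and we
are left with the $16$ letters
\[
a,\qquad y_i,\quad\eta_i\quad(i=1,2,4),\qquad a-y_S\quad(S\subseteq\{1,2,4\}),\qquad
N|_{y_3=1}.
\]
The first fifteen come from the eight star-shaped seeds of $D_4$. For the last one, put
$\mathcal X=-1/a$. Then
$\mathcal XN=1+\mathcal X(2+\eta_1+\eta_2+\eta_4)+\mathcal X^2y_1y_2y_4$ is the
$F$-polynomial of the highest root. This is the $D_4$ alphabet conjectured
in~\cite{Notes}, now for all $L$.

\subsection{Cluster adjacency and extended Steinmann relations}

For a cluster variable $x$, let $\hat x$ be its exponent in \eqref{Acoords}, extended by
zero on algebraic letters. Define $\hat\eta_4$ in the same way from the divisor $y_4=1$.
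We call a functional \emph{odd} if it vanishes on all rational letters.

Each $\hat x$ is the order of the rational letters along a divisor. For $\xi_S$ it is
$a=y_S$, for $p_i$ it is $a=y_i=0$, and for $q_i$ it is $b=y_i=0$. For $c$ it is the
exceptional divisor over the point $a=y_1=\dots=y_4=1$. On the double cover the true orders
are $\hat x\pm o_x$ with $o_x$ odd. By sec.~\ref{sec:conic}, $o_x=0$ for $p_i$, $q_i$, and
$\xi_S$ with $|S|\neq2$. Also $o_c=0$, because $w_\pm,r_k,r_\infty$ have order at least
two on the exceptional divisor and the products \eqref{norms} have order four.

We claim that $\hat x\hat x'=\hat x'\hat x=0$ on $\cS(\Omega_L)$ for the pairs
\begin{equation}\label{forbidden}
(p_i,q_i),\quad (\xi_S,p_i)_{i\in S},\quad (\xi_S,q_i)_{i\notin S},\quad
(\xi_S,\xi_{S'})_{|S\triangle S'|\geq2},\quad (\xi_S,c).
\end{equation}
There are $4+32+32+88+16=172$ of them. For $|S|=|S'|=2$ the relation is meant for the true
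orders on a common sheet. Adding it to its conjugate gives
$\hat\xi_S\hat\xi_{S'}=\mp o_{\xi_S}o_{\xi_{S'}}$, and by \eqref{pattern} this can be
non-zero only on entries two and three. For $\br{1256}$ and $\br{3478}$ it is the
cancellation between rational and algebraic terms seen through four loops
in~\cite{Comments}.

The list contains every pair of overlapping channels, so it includes the extended
Steinmann relations. A pair outside the list lies in some $\Sigma_S$, or in its mutation
at the centre, or has the form $(\xi_S,\xi_{S\cup\{i\}})$. The last pair shares a cluster
by the pentagon relation for the centre and leaf $i$. So \eqref{forbidden} also implies
cluster adjacency.

\paragraph{One loop.} We will see below that each pair of divisors in \eqref{forbidden}
crosses normally, so the two operators commute. On a weight-two symbol we thus need only
consider pairs in which both act non-trivially on first entries. For $F$ the only such
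pair is $(\xi_{12},\xi_{34})$. It gives zero because $L_1L_2=K_0$ has order zero along
both. For $R'$ the pairs are, up to symmetry, $(p_4,q_4)$ and $(\xi_{34},x)$ with
$x=\xi_{12},p_4,c$. From \eqref{hR},
\[
\cS(R')\,\hat\xi_{34}=\frac{a\sqrt{\eta_1\eta_2\eta_3\eta_4}}{(a-y_3)(a-y_4)},\qquad
\cS(R')\,\hat p_4=\frac{y_3(b-y_4)}{b\,(a-y_3)} .
\]
The first is annihilated by $\hat\xi_{12}$, $\hat p_4$ and $\hat c$, and the second by
$\hat q_4$.

\paragraph{Pairs without $c$.} Use the coordinates \eqref{H} for the index $i$ in
\eqref{forbidden}, or for any $i\in S\triangle S'$. Then $p_i$ is the line $a=0$ and $q_i$
is the line $b=0$. The divisor $\xi_S$ is the line $a=y_S$ if $i\notin S$, and the line
$b=y_{S^c}$ if $i\in S$. Each pair is thus a crossing of lines $a=a_0$ and $b=b_0$. At the
crossing $y_i$ is zero or a non-constant monomial in the other $y_j$, so $y_i\neq1$
generically. Also $\Delta\neq0$ there, because $\eta_1\eta_2\eta_3\eta_4$ vanishes to first
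order along some $y_j=1$ and so is not a square.

Suppose that no branch of $\Omega_L$ has a term containing both $\log(a-a_0)$ and
$\log(b-b_0)$. By \eqref{DE}, $\partial_a\partial_b\Omega_{L+1}$ has the same property, and
termwise integration gives a double primitive with no such term. It differs from
$\Omega_{L+1}$ by a function independent of $a$ plus a function independent of $b$, and
neither has a double discontinuity. The claim follows by induction and (a). It also holds
for $\Omega_{L+1/2}=-\partial_4\Omega_{L+1}$.

\paragraph{Pairs with $c$.} Here we also need the boundary conditions. The exceptional
divisor crosses $a=y_S$ and $y_4=1$ normally on both sheets. So $\hat c$ commutes with
$\hat\xi_S$ and $\hat\eta_4$, and with the odd parts of the corresponding orders. These
odd parts span all odd functionals. Indeed, an algebraic letter with order zero at the four
split points is a power of $K_\infty$, which has a zero or pole along $b_3=0$. By
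\eqref{pattern}, an algebraic letter is preceded only by $u$, $v$ or another algebraic
letter, and $\hat c$ and $\hat p_4$ vanish on all of these. Therefore
\begin{equation}\label{odd}
\hat c\,o=o\,\hat c=0,\qquad \hat p_4\,o=0\qquad\text{for every odd }o .
\end{equation}

Put $\Theta_S=\hat c\,\hat\xi_S$. We show that $\Theta_S=0$ is preserved by each
integration in \eqref{rec}. By the symmetry $a\leftrightarrow b$ we may take it to be along
the $a$-fibre. Let $I$ be the result, and let $V$ be the space of tails of $\cS(I)$. By
\eqref{algorithm}, $\cS(I)$ is the symbol of the integrand followed by the kernel, plus
words that end in base letters. The induction hypothesis and (c) then show that
\begin{equation}\label{basetail}
\text{all words in }V\Theta_S\text{ contain only base letters.}
\end{equation}

Suppose first that $4\notin S$, so that $a=y_S$ is a point of the fibre. Take
$\omega\in V\hat c$. Its last entries have order zero at $a=y_S$, so by (b) the letter
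$\tau=a-y_S$ drops out of its specialization. By \eqref{odd} and \eqref{basetail}, the part
of that specialization beginning with $\tau$ is $\tau\otimes\omega\hat\xi_S$. Hence
$\Theta_S=0$.

Now let $4\in S$. A letter is a base letter when it is annihilated by $\hat p_4$, by
$\hat\eta_4$, by the $\hat\xi_{S'}$ with $4\notin S'$, and by the odd functionals. We claim
that $\nu\,\Theta_S=0$ for each such $\nu$. For $\hat p_4$ this follows from
$\hat p_4\hat\xi_S=0$. For $\hat\xi_{S'}$ it follows from $\Theta_{S'}=0$, and for odd
functionals from \eqref{odd}. For $\hat\eta_4$, apply (a) to the three divisors $y_4=1$,
$a=y_S$ and $a=y_{S\setminus\{4\}}$, which meet along a locus where $\Delta=\pm N\neq0$.
Multiplying the resulting commutator by $\hat c$ removes the odd parts and
$\hat\xi_{S\setminus\{4\}}$. It leaves $\hat\eta_4\Theta_S=\Theta_S\hat\eta_4$, which
vanishes by \eqref{basetail}.

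Contract any two consecutive entries of $\cS(I)$ with $\Theta_S$. The entries to their
right are base letters by \eqref{basetail}, and those to their left are base letters by the
claim and (c). The contraction is therefore unchanged if we specialize the remaining
entries at $w=\infty$, where a letter behaves as $a^n\bar\ell$.

The two contracted entries can be specialized as well. Let $\nu_1(\ell)$ be $n$ plus the
order of $\bar\ell$ at $b=y_1=y_2=y_3=1$. Let $\nu_2(\ell)$ be the order of $\bar\ell$
along $b=y_{S^c}$. On rational letters $\nu_1=\hat c+\hat p_4$ and $\nu_2=\hat\xi_S$. On
algebraic letters $\nu_1=0$. To see this, write $K(r)=(w_+-r)^2/[(w_+-r)(w_--r)]$, and note
that $w_+\simeq a(b-Y)/Y$ has $\nu_1=2$ while the products \eqref{norms} have $\nu_1=4$.
So for some odd $o$,
\[
\nu_1\nu_2=(\hat c+\hat p_4)(\hat\xi_S+o)=\Theta_S ,
\]
where we used \eqref{odd} and $\hat p_4\hat\xi_S=0$. The contraction thus depends only on
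the specialization of $\cS(I)$ at $a=\infty$. That specialization is zero, because $I$
vanishes there by \eqref{edge}. Hence $\Theta_S=0$, which completes the proof of
\eqref{forbidden}.

\section{Conclusion and Discussions}

We have given a closed formula for $\Omega_L(1,4,5,8)$ at any loop order and at finite
coupling. We have also proved that its alphabet, the position of its algebraic letters and
its adjacency properties persist to all loops. The cluster algebra was not an input. The
leaves of the affine $D_4$ diagram label the four differential equations, and the letters
$a-y_S$ are their common characteristics. The statements about the alphabet and the
algebraic letters hold for the full functions, since we worked with complete words. We have
not determined which transcendental constants appear in them.

We have not proved the broader conjecture of~\cite{HLY} that the truncated cluster algebra
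governs all conformal integrals with this kinematics. Some restriction on the topology may
be needed, since for a different kinematics a three-loop wheel contains a square root that
the truncation does not predict~\cite{Kin}. Our result does show that
$W_{26},\dots,W_{38}$ can only be detected by integrals other than $\Omega_L$.

The ladders with conjectured $D_5$ and $D_6$ alphabets~\cite{Notes} are natural next
targets. What is needed there is an analogue of the one-loop identity \eqref{tree}. The
three-loop MHV octagon also has algebraic letters only in its second and third
entries~\cite{Comments}, and it would be interesting to know whether the rule of
sec.~\ref{sec:conic} applies to the $\bar Q$ integrals that compute it.

\begin{thebibliography}{99}
\bibitem{GGSVV} J.~Golden, A.~B.~Goncharov, M.~Spradlin, C.~Vergu and A.~Volovich,
\emph{Motivic amplitudes and cluster coordinates}, arXiv:1305.1617.
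\bibitem{DFG} J.~Drummond, J.~Foster and \"O.~G\"urdo\u{g}an,
\emph{Cluster adjacency properties of scattering amplitudes}, arXiv:1710.10953.
\bibitem{trop} J.~Drummond, J.~Foster, \"O.~G\"urdo\u{g}an and C.~Kalousios,
arXiv:1912.08217; N.~Arkani-Hamed, T.~Lam and M.~Spradlin, arXiv:1912.08222;
N.~Henke and G.~Papathanasiou, arXiv:1912.08254.
\bibitem{CHP} D.~Chicherin, J.~M.~Henn and G.~Papathanasiou,
\emph{Cluster algebras for Feynman integrals}, arXiv:2012.12285.
\bibitem{Notes} S.~He, Z.~Li and Q.~Yang,
\emph{Notes on cluster algebras and some all-loop Feynman integrals}, arXiv:2103.02796.
\bibitem{HLY} S.~He, Z.~Li and Q.~Yang,
\emph{Truncated cluster algebras and Feynman integrals with algebraic letters},
arXiv:2106.09314.
\bibitem{BMHW} J.~L.~Bourjaily, A.~J.~McLeod, M.~von Hippel and M.~Wilhelm,
\emph{Rationalizing loop integration}, arXiv:1805.10281.
\bibitem{Comments} S.~He, Z.~Li and Q.~Yang,
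\emph{Comments on all-loop constraints for scattering amplitudes and Feynman integrals},
arXiv:2108.07959.
\bibitem{CDHMP} S.~Caron-Huot, L.~J.~Dixon, M.~von Hippel, A.~J.~McLeod and
G.~Papathanasiou, \emph{The double pentaladder integral to all orders}, arXiv:1806.01361.
\bibitem{DHT} J.~M.~Drummond, J.~M.~Henn and J.~Trnka,
\emph{New differential equations for on-shell loop integrals}, arXiv:1010.3679.
\bibitem{WL} S.~He, Z.~Li, Y.~Tang and Q.~Yang,
\emph{The Wilson-loop $d\log$ representation for Feynman integrals}, arXiv:2012.13094.
\bibitem{2d} S.~He, Z.~Li, Y.~Tang and Q.~Yang,
\emph{Bootstrapping octagons in reduced kinematics from $A_2$ cluster algebras},
arXiv:2106.03709.
\bibitem{HMPS} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels,
\emph{Landau analysis in the Grassmannian}, arXiv:2603.25454;
\emph{Positivity and cluster structures in Landau analysis}, arXiv:2603.25493.
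\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals},
Bull.\ Amer.\ Math.\ Soc.\ \textbf{83} (1977) 831.
\bibitem{Brown} F.~Brown,
\emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$},
arXiv:math/0606419.
\bibitem{CH} S.~Caron-Huot and S.~He,
\emph{Jumpstarting the all-loop S-matrix of planar $\mathcal N=4$ super Yang-Mills},
arXiv:1112.1056.
\bibitem{Kin} S.~He, Z.~Li and Q.~Yang,
\emph{Kinematics, cluster algebras and Feynman integrals}, arXiv:2112.11842.
\end{thebibliography}
\end{document}
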